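# Global Output Tracking by the Newton-Raphson Flow with Trajectory Prediction and Optimal Use of Preview

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when, and how accurately, the output of a nonlinear and possibly non-minimum-phase plant can follow arbitrary reference signals that are known $T$ time units ahead. For plants with bounded Jacobians we prove an alternative. Either no stabilizing controller, whatever its preview, has a smaller worst-case error than one that ignores the reference, or a Newton-Raphson flow tracks globally. The second case occurs exactly when the linearizations along trajectories are uniformly stabilizable and nonresonant. There is then an exponent $\lambda^*>0$ such that every controller has an error gain of at least $e^{-\lambda^*T}$, while the Newton-Raphson controller attains $O(e^{-\lambda T})$ for every $\lambda<\lambda^*$. Its Newton direction is never singular, its bounds are uniform in the speedup factor, and its tracking is asymptotically exact if the preview grows. A regional version of the result covers cart motions of arbitrary amplitude for the inverted pendulum.

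## 1. Introduction

This paper concerns real-time output tracking for nonlinear systems by the Newton-Raphson flow. Wardi, Seatzu, Cortés, Egerstedt, Shivam and Buckley [1] proposed to predict the output, to drive the prediction towards the reference by that flow, and to stabilize the loop by speeding the flow up. They analyzed stability for linear plants. They left open the nonlinear case and the design of better predictors. Later analyses [2, 3] treat differentially flat systems.

Behind these questions lies a more basic one: which nonlinear plants can track at all, and does a Newton-Raphson flow succeed whenever some controller does? The main obstacle is unstable zero dynamics. It obstructs causal exact tracking of an open set of references [4], so the controller needs a preview of the reference.

For linear plants, the exponential decay of the error with the preview time is well understood [5, 6]. For nonlinear plants, stable inversion [7] and its preview-based form [8] require the nonlinearity to be a sufficiently small perturbation of a hyperbolic linear part. Ref. [9] gives a nonlocal, off-line inversion for zero dynamics with a special splitting. Output regulation [10] restricts the reference to an exosystem. The predictive controller of [11] avoids solving the regulator equations, but assumes that they are solvable and that the plant is minimum phase or the signals are periodic. Contraction metrics [12] stabilize a given state trajectory without producing one from an output reference.

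We answer the basic question for plants with bounded Jacobians. The contributions are the following.

1. A necessary and sufficient condition for tracking with preview.
2. A Newton-Raphson controller that works under this condition for all initial states and all bounded reference deviations.
3. The exact exponential rate at which preview reduces the error, with a lower bound for all controllers that the Newton-Raphson controller matches.
4. A regional extension to plants with unbounded Jacobians.

The controller differs from that of [1] in its predictor, which is a whole trajectory over a finite window. Several ingredients are borrowed. The exponential decay of the residual and the speedup come from [1]. Newton steps on the set of trajectories appear in [13], real-time Newton-type updates of a plan in [14, 15], and global path lifting for control in [16]. Stabilizability of the linearizations along all trajectories is among the hypotheses of [17]. Perturbation by exponential weights is standard for dichotomies and for sensitivity analysis [18, 19].

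Section 2 formulates the problem and states the main theorem. Section 3 defines the controller, and Section 4 analyzes it. Section 5 proves the lower bound, Section 6 gives examples, and Section 7 concludes. Two technical proofs are placed in the appendix.

## 2. Problem Formulation and Earlier Results

Consider the plant

$$\dot x=f(x,u),\qquad y=h(x,u),\tag{1}$$

with $x\in\mathbb R^n$, $u\in\mathbb R^m$ and $y\in\mathbb R^p$. We do not require $m=p$.

**Assumption 2.1.** The functions $f$ and $h$ are $C^2$, and their Jacobians are bounded in norm by a constant $L\ge1$.

This assumption is in force except in Subsections 4.2 and 6.2. A *trajectory* is a solution $w=(x,u)$ of (1) with a locally essentially bounded input. Relations between signals hold almost everywhere, and $\|\cdot\|$ is the $L^\infty$ norm.

An output of the form $h(x)$ with relative degrees $n_1,\dots,n_p$ is put in the form (1) by replacing $y_i$ with $(1+d/dt)^{n_i}y_i$, and likewise for the reference. The original tracking error is then a stably filtered version of the new one.

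The controller of [1] is

$$\dot u(t)=\alpha\Big(\frac{\partial g}{\partial u}(x(t),u(t))\Big)^{-1}\big(r(t+T)-g(x(t),u(t))\big),\tag{2}$$

where $g$ predicts $y(t+T)$ with the input held constant and $\alpha$ is the speedup factor. It has three limitations. Invertibility of the Jacobian is assumed. Stability can fail even for a chain of five integrators [2]. Finally, speedup does not reduce the prediction error, which passes directly to the tracking error [1].

To compare all possible controllers we need a measure of performance. A *strategy with preview* $T\in(0,\infty]$ is a map $(x(0),r)\mapsto u$ such that, for each $t$, the input on $[0,t]$ depends only on $x(0)$ and on $r$ over $[0,t+T]$. Fix a *nominal trajectory* $\bar w=(\bar x,\bar u)$ on $[0,\infty)$ with output $\bar y$, for instance an equilibrium, and put

$$X:=|x(0)-\bar x(0)|,\qquad R:=\|r-\bar y\|.$$

**Definition 2.2.** The gain $\gamma$ is *attainable with preview $T$* if there are $M,\sigma>0$ with the following property. For every nominal trajectory, some strategy with preview $T$ yields

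$$|w(t)-\bar w(t)|\le M(e^{-\sigma t}X+R),\tag{3}$$

$$|r(t)-y(t)|\le Me^{-\sigma t}(X+R)+\gamma R\tag{4}$$

for all $x(0)$ and all $r$ with $R<\infty$. The infimum of the attainable gains is denoted by $\gamma^*(T)$, with $\inf\emptyset=\infty$.

A controller that stabilizes $\bar w$ and ignores $r$ has $\gamma=1$. Thus $\gamma<1$ is a minimal requirement for tracking.

Along a trajectory, let $A,B$ and $C,D$ be the Jacobians of $f$ and $h$ with respect to $x,u$. A *variation* is a bounded solution $\zeta=(\xi,\nu)$ of $\dot\xi=A\xi+B\nu$, and its output is $Y\zeta:=C\xi+D\nu$. Define the weights

$$\rho_c^{\lambda,\mu}(t):=\begin{cases}e^{-\lambda(c-t)},&t\le c,\\ e^{-\mu(t-c)},&t\ge c.\end{cases}$$

The constants in the next two conditions must be common to all trajectories on all compact intervals $[a,b]$.

**(S) Stabilizability.** There are $K_0,\sigma_0>0$ such that, for each $\eta\in\mathbb R^n$, some variation satisfies $\xi(a)=\eta$ and $|\zeta(t)|\le K_0e^{-\sigma_0(t-a)}|\eta|$.

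**(N$_\lambda$) Nonresonance with exponent $\lambda\ge0$.** There is $K_0$ such that, for each $c\in[a,b]$ and each signal $e$ with $|e|\le\rho_c^{\lambda,0}$, some variation satisfies $Y\zeta=e$ and $|\zeta|\le K_0\rho_c^{\lambda,0}$.

In (N$_\lambda$) the initial value $\xi(a)$ is free. Taking $c=a$ shows that (N$_\lambda$) implies (N$_0$). Set

$$\lambda^*:=\sup\{\lambda\ge0:\ (\mathrm N_\lambda)\text{ holds}\},\qquad \sup\emptyset:=0 .$$

For a stabilizable linear time-invariant plant, (N$_0$) says that $D$ has full row rank and that there are no zeros on the imaginary axis. Then $\lambda^*$ is the smallest real part of a right-half-plane zero, or $\infty$ if there is none.

**Theorem 2.3.** *The following statements are equivalent.*

1. *$\gamma^*(T)<1$ for some $T\in(0,\infty]$.*
2. *Conditions (S) and (N$_0$) hold.*
3. *Condition (S) holds and $\lambda^*>0$.*

*When they hold, $\gamma^*(T)\ge e^{-\lambda^*T}$ for every finite $T$. Moreover, for each $\lambda<\lambda^*$ there is $M_\lambda$ such that the Newton-Raphson controller of Section 3 attains the gain $M_\lambda e^{-\lambda T}$ for all sufficiently large $T$. In particular,*

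$$\lim_{T\to\infty}-\frac1T\ln\gamma^*(T)=\lambda^* .$$

The proof is completed in Section 5.

## 3. Controller with Trajectory Prediction

The notation $\phi\lesssim\phi'$ means that $\phi$ is at most a constant times $\phi'$. The constant depends only on the plant and on $\lambda$, and never on the trajectory or the interval.

### 3.1 The Newton direction

The following two lemmas are proved in the appendix.

**Lemma 3.1.** *If (N$_0$) holds, then $|D^\top q|\ge|q|/K_0$ for all $q\in\mathbb R^p$, at every point $(x,u)$.*

**Lemma 3.2.** *Let (S) and (N$_\lambda$) hold, with $\lambda\ge0$. There are $\epsilon,\Delta_0>0$ with the following properties.*

*(i) Condition (N$_{\lambda+\epsilon}$) holds.*

*(ii) Put $\hat\rho_c:=\rho_c^{\lambda+\epsilon,\epsilon}$. Along any trajectory on $[a,b]$, let $c\in[a,b]$, $|\eta|\le\hat\rho_c(a)$ and $|d|,|e|\le\hat\rho_c$. Then the equations*

$$\dot\xi=A\xi+B\nu+d,\qquad \xi(a)=\eta,\qquad Y\zeta=e\ \text{ on }[a+\Delta_0,b]$$

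*have a solution with $|\zeta|\lesssim\hat\rho_c$.*

Thus the initial state can be prescribed at the price of leaving the output free for a fixed time.

For the rest of this section, assume (S) and (N$_\lambda$) with $\lambda>0$. Put $\mu:=\epsilon/2$ and $\rho_c:=\rho_c^{\lambda,\mu}$, and let $\Delta\ge\Delta_0$. For a trajectory $w$ on $[a,b]$, define $Z_c(w;\eta,e)$ as the solution of the linear-quadratic problem

$$\min\int_a^b\rho_c^{-2}|\zeta|^2dt\quad\text{subject to}\quad \dot\xi=A\xi+B\nu,\ \ \xi(a)=\eta,\ \ Y\zeta=e\text{ on }[a+\Delta,b].\tag{5}$$

This weighted pseudo-inverse takes the place of the inverse Jacobian in (2).

**Proposition 3.3.** *The variation $Z_c(w;\eta,e)$ is well defined, linear in $(\eta,e)$, and locally Lipschitz in $(w,\eta,e)$ for the $L^\infty$ norms. There is $K\ge1$, independent of $w,a,b,c$ and $\Delta$, such that*

$$|\eta|\le\hat\rho_c(a),\quad |e|\le\hat\rho_c\quad\Longrightarrow\quad|Z_c(w;\eta,e)|\le K\rho_c .\tag{6}$$

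*Proof.* Let $D^+:=D^\top(DD^\top)^{-1}$ on $[a+\Delta,b]$ and $D^+:=0$ elsewhere. It is bounded by Lemma 3.1. Let $\Pi:=I-D^+D$, which is an orthogonal projection. The output constraint is equivalent to

$$\nu=\nu_0+\Pi\omega,\qquad \nu_0:=D^+(e-C\xi),$$

with $\omega$ free, and $|\nu|^2=|\nu_0|^2+|\Pi\omega|^2$. Replacing $|\Pi\omega|^2$ by $|\omega|^2$ in the cost does not change the minimizing $\zeta$. The problem is then unconstrained and strictly convex. Its unique solution is characterized by the state equation together with

$$\omega=-\rho_c^2\,\Pi B^\top\psi,\qquad -\dot\psi=(A-BD^+C)^\top\psi+\rho_c^{-2}\big(\xi-(D^+C)^\top\nu_0\big),\qquad\psi(b)=0.\tag{7}$$

This linear boundary-value problem is uniquely solvable, and its coefficients are locally Lipschitz in $w$. The first assertion follows.

Now let the data be as in (6). Comparison with the solution in Lemma 3.2(ii) gives

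$$\int_a^b\rho_c^{-2}|\zeta|^2dt\lesssim\int_{-\infty}^{\infty}(\hat\rho_c/\rho_c)^2dt\lesssim1.\tag{8}$$

The derivative of $|\xi/\rho_c|^2$ is $\lesssim|\zeta/\rho_c|^2$, and its initial value is at most one. Hence $|\xi|\lesssim\rho_c$, and therefore $|\nu_0|\lesssim\rho_c$. It remains to bound $\omega$.

Fix $s\in(a,b)$ and a unit vector $q\in\mathbb R^n$. Let $\phi(t)=1-(t-s)$ on $[s,s+1]$ and $\phi=0$ elsewhere. The pair $(\phi q,0)$ jumps by $q$ at $s$. Away from the jump, its defect in the state equation and its output are $\lesssim\hat\rho_s$. Subtract the solution that Lemma 3.2(ii) provides for these data, with $c=s$ and $\eta=0$. We obtain $\zeta'=(\xi',\nu')$ such that:

- $\zeta'$ is a variation except for a jump $q$ of $\xi'$ at $s$;
- $\xi'(a)=0$, and $Y\zeta'=0$ on $[a+\Delta,b]$;
- $|\zeta'|\lesssim\hat\rho_s$.

Since $\nu'=-D^+C\xi'+\Pi\nu'$, Eq. (7) gives $\frac d{dt}\langle\psi,\xi'\rangle=-\rho_c^{-2}\langle\zeta,\zeta'\rangle$ away from $s$. Consequently

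$$\langle\psi(s),q\rangle=\int_a^b\rho_c^{-2}\langle\zeta,\zeta'\rangle\,dt .$$

Use $\rho_c(t)\ge\rho_c(s)\rho_s(t)$, the Cauchy-Schwarz inequality and (8) to get $|\psi(s)|\lesssim1/\rho_c(s)$. By (7), $|\omega|\lesssim\rho_c$. $\square$

### 3.2 The controller

The parameters are a period $\Delta\ge\Delta_0$, a speedup factor $\alpha$, an integer $Q\ge1$, and integers $P_k\ge1$ with $P_{k+1}-P_k\in\{0,1\}$. Put $P_0:=P_1$ and

$$t_k=k\Delta,\qquad I_k=[t_k,t_{k+1}),\qquad c_k=t_k+P_k\Delta,\qquad b_k=c_k+Q\Delta .$$

Stage $k\ge1$ takes place during $I_{k-1}$. It operates on a *plan*, namely a trajectory $\hat w=(\hat x,\hat u)$ on $[t_k,b_k]$ with output $\hat y$. The plan has three parts.

- On $I_k$ its output is free, so that the initial state can be matched.
- On $[t_{k+1},c_k]$ its output is driven towards $r$.
- On $(c_k,b_k]$ its output is held fixed, which shields the end of the plan from the corrections.

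The input on $I_0$ is $\bar u$, and the first plan is the restriction of $\bar w$ to $[t_1,b_1]$. Stage $k$ consists of four steps.

**Prediction.** From the measured state $x(t_{k-1})$ and the input already chosen for $I_{k-1}$, compute by (1) a prediction $x_k^p$ of $x(t_k)$.

**Newton-Raphson flow.** For $s\in[0,\Delta]$, where $s$ is the time elapsed since $t_{k-1}$, run

$$\frac{d\hat w}{ds}=\alpha\big(Z_{t_k}(\hat w;\eta,0)+Z_{c_k}(\hat w;0,e)\big),\qquad \eta:=x_k^p-\hat x(t_k),\quad e:=(r-\hat y)\mathbf 1_{[t_{k+1},c_k]}.\tag{9}$$

**Actuation.** Apply the final $\hat u$ to the plant on $I_k$.

**Shift.** Delete $I_k$ from the plan and extend the plan to $b_{k+1}$, one interval at a time. To append $I_j$ to a plan that ends at the state $x_e$, start from the restriction of $\bar w$ to $I_j$ and integrate

$$\frac{d\hat w}{ds}=Z_{t_j}\big(\hat w;x_e-\bar x(t_j),0\big),\qquad s\in[0,1].\tag{10}$$

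Like the predictor in (2), the auxiliary computations are regarded as instantaneous. These are the prediction, the shift and the evaluation of $Z$. No nonlinear optimization problem is solved.

Eqs. (9) and (10) are ordinary differential equations in the coordinates (initial state, input) $\in\mathbb R^n\times L^\infty$. In these coordinates $(\hat w,\hat y)$ is a $C^2$ function whose derivative is the corresponding $(\zeta,Y\zeta)$. The right-hand sides are locally Lipschitz by Proposition 3.3.

Let $\eta_k,e_k$ be the residuals and $\hat w_k^-$ the plan at the start of stage $k$. Along (9) we have, exactly,

$$\eta=e^{-\alpha s}\eta_k,\qquad e=e^{-\alpha s}e_k,\qquad \frac{d\hat y}{ds}=0\ \text{ on }(c_k,b_k].\tag{11}$$

Put $E_k:=\|e_k/\hat\rho_{c_k}\|$. By (6) and (11) the velocity in (9) is bounded, so the solution exists on all of $[0,\Delta]$. Integrating the bound, we find that throughout the stage

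$$|\hat w(t)-\hat w_k^-(t)|\le K\big(|\eta_k|e^{-\mu(t-t_k)}+E_k\,\rho_{c_k}(t)\big).\tag{12}$$

In the same way, (10) produces a trajectory that starts at $x_e$ and satisfies

$$|\hat w(t)-\bar w(t)|\le Ke^{-\mu(t-t_j)}|x_e-\bar x(t_j)|\quad\text{on }I_j.\tag{13}$$

The controller is therefore well defined for all data.

## 4. Stability and Tracking Analysis

### 4.1 Global analysis

We allow an unknown disturbance $v$ in the plant, $\dot x=f(x,u)+v$, and put $V:=\|v\|$.

**Theorem 4.1.** *Let (S) and (N$_\lambda$) hold with $\lambda>0$. There are $\Delta,\bar Q,\bar\alpha,\sigma,M>0$, depending only on the plant and on $\lambda$, with the following property. Let $\alpha\ge\bar\alpha$ and $Q\ge\bar Q$, and suppose that either $P_1=1$ or $r=\bar y$ on $[0,c_1]$. Then, for every nominal trajectory, every $x(0)$, and all $r,v$ with $R,V<\infty$,*

$$|w(t)-\bar w(t)|\le M\big(e^{-\sigma t}X+R+V\big),\tag{14}$$

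$$|r(t)-y(t)|\le M\big(e^{-\sigma t}X+V+e^{-\lambda P_k\Delta}R\big),\qquad t\in I_k.\tag{15}$$

*Every plan also satisfies (14).*

The bound (14) is uniform in $\alpha$, which is the $\alpha$-stability sought in [1]. The bound (15) concerns the actual output, not a prediction of it.

The proof rests on two facts. First, speedup confines the output residual to the neighborhood of $c_k$, so its effect on the present is of order $e^{-\lambda P_k\Delta}$. Second, the newly appended intervals feed that residual, but the gain of this loop is small when $Q$ is large.

*Proof.* Put $\sigma:=\mu/2$. Fix $\Delta\ge\max\{\Delta_0,1\}$ with $Ke^{-\sigma\Delta}\le\frac12$, and put $G:=e^{2(\lambda+\epsilon+\sigma)\Delta}$. Choose $\bar\alpha$ and $\bar Q$ so that

$$e^{-\bar\alpha\Delta}\le\min\{G^{-1},\tfrac12e^{-(L+\sigma)\Delta}\},\qquad 4GLK^2e^{-\sigma\bar Q\Delta}\le1.$$

Define $\beta_0(t):=e^{-\sigma t}X+V$ and $\beta(t):=\beta_0(t)+R$. Both functions satisfy

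$$\beta(t)\le\beta(t')\le e^{\sigma(t-t')}\beta(t)\qquad\text{for }t'\le t.\tag{16}$$

*Step 1: the state residual.* We have $|\eta_1|\le e^{L\Delta}X$. At the end of stage $k$, Eq. (11) and Gronwall's inequality give

$$|x(t_k)-\hat x(t_k)|\le e^{-\alpha\Delta}|\eta_k|+\Delta e^{L\Delta}V.$$

The plant, the predictor and the plan use the same input on $I_k$. Hence

$$|\eta_{k+1}|\le\tfrac12e^{-\sigma\Delta}|\eta_k|+\Delta e^{2L\Delta}V .$$

By induction,

$$|\eta_k|\le M_1\beta_0(t_k),\qquad M_1:=2\Delta e^{(2L+\sigma)\Delta}.\tag{17}$$

It follows that on $I_k$ the plant's trajectory differs from the final plan of stage $k$ by $\lesssim\beta_0(t)$. On $I_0$ it differs from $\bar w$ by $\lesssim\beta_0(t)$.

*Step 2: the output residual and the end of the plan.* Put

$$M_2:=2G(1+2LK^2M_1),\qquad M_3:=2K(M_1+e^{-\sigma Q\Delta}M_2).$$

The choice of $\bar Q$ gives $G(1+LKM_3)\le M_2$. We prove by induction that

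$$E_k\le M_2\beta(c_k),\qquad\text{and}\qquad|\hat x(b_k)-\bar x(b_k)|\le M_3\beta(b_k)\ \text{ throughout stage }k.\tag{18}$$

Suppose that $I_j$ is appended at a state within $M_3\beta(t_j)$ of $\bar x(t_j)$. By (13) and (16), the new piece satisfies

$$|\hat w(t)-\bar w(t)|\le KM_3\beta(t),\qquad |\hat x(t_{j+1})-\bar x(t_{j+1})|\le\tfrac12M_3\beta(t_{j+1}).\tag{19}$$

Assume (18) for all stages before $k$. Then (19) held for every piece at its creation. This includes the first plan, which coincides with $\bar w$.

If $k=1$, then $E_1=0$ by hypothesis. If $k>1$, split the support of $e_k$ into two parts.

On $[t_{k+1},c_{k-1}]$ we have $e_k=e^{-\alpha\Delta}e_{k-1}$. Since $c_k-c_{k-1}\le2\Delta$, on this part

$$|e_k|/\hat\rho_{c_k}\le e^{-\alpha\Delta}GM_2\beta(c_k)\le M_2\beta(c_k).$$

On $(c_{k-1},c_k]$ the planned output has not changed since its creation, by (11). Hence $|e_k|\le(1+LKM_3)\beta(t)$ by (19), and on this part

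$$|e_k|/\hat\rho_{c_k}\le G(1+LKM_3)\beta(c_k)\le M_2\beta(c_k).$$

This proves the first inequality in (18). For the second, (19), (12), (17) and (16) give

$$|\hat x(b_k)-\bar x(b_k)|\le\big(\tfrac12M_3+KM_1+KM_2e^{-\sigma Q\Delta}\big)\beta(b_k)=M_3\beta(b_k).$$

*Step 3: boundedness.* Fix $t$. The planned value $\hat w(t)$ is created subject to (19), and is then moved at some of the stages $j$ with $t_j\le t$. By (12) and (16)–(18), the total movement is at most

$$K\beta(t)\sum_{j:\,t_j\le t}\Big(M_1e^{-\sigma(t-t_j)}+M_2\,\rho^{\lambda,\sigma}_{c_j}(t)\Big)\lesssim\beta(t).$$

Here we used that the $t_j$ are distinct multiples of $\Delta$, and so are the $c_j$. Since $M_3\le2K(M_1+M_2)$, every plan satisfies (14). By Step 1, so does $w$.

*Step 4: the tracking error.* If $P_k\le2$, then (15) follows from (14) after enlarging $M$. Let $P_k\ge3$. For $k=0$ we have $r=\bar y$ on $I_0$, and Step 1 applies.

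For $k\ge1$, we claim that at the start of stage $k$

$$|r(t)-\hat y(t)|\lesssim e^{-\lambda P_k\Delta}\beta(t)\qquad\text{on }I_k .$$

For $k=1$ the left side is zero. For $k\ge2$ we have $P_{k-1}\ge P_k-1\ge2$, so $I_k\subset[t_k,c_{k-1}]$. The left side is then at most $E_{k-1}\hat\rho_{c_{k-1}}(t)$, and the claim follows from (18).

During stage $k$ the plan moves on $I_k$ by $\lesssim\beta_0(t)+e^{-\lambda P_k\Delta}\beta(t)$, by (12), (17) and (18). Combining these two estimates with Step 1 proves (15). $\square$

**Corollary 4.2.** *Let (S) and (N$_0$) hold, and let $v=0$ and $P_1=1$. If $P_k\to\infty$, however slowly, then the controller gives $r(t)-y(t)\to0$ for every initial state and every reference with $R<\infty$. With $P_k=k$ the convergence is exponential.*

*Proof.* Lemma 3.2(i) supplies $\lambda>0$, and (15) applies. $\square$

In particular, every bounded reference generated by a known exosystem is tracked exactly and globally, with bounded state and input, whenever the plant has a bounded nominal trajectory. No regulator equations have to be solved.

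### 4.2 Plants with unbounded Jacobians

Assume now only that $f$ and $h$ are $C^2$. The global hypotheses can be replaced by regional ones together with an a priori bound.

**Theorem 4.3.** *Let $\Omega\subset\mathbb R^{n+m}$ be open and bounded, let $\Omega_0\subset\Omega$ be compact, and let $\lambda,\delta,R_0>0$. Suppose that:*

1. *(S) and (N$_\lambda$) hold for the trajectories with values in $\Omega$;*
2. *$\Omega_0$ contains the closed $\delta$-ball about $\bar w(t)$ for every $t$;*
3. *if a trajectory on $[0,b]$, $b\ge1$, has values in $\Omega$ and satisfies $x(0)=\bar x(0)$, $|x(b)-\bar x(b)|\le\delta$ and $\|y-\bar y\|\le R_0+\delta$, then it has values in $\Omega_0$.*

*Then there are $\Delta,Q,\bar\alpha,\bar P,M$ with the following property. If $\alpha\ge\bar\alpha$, $P_1\ge\bar P$, $X=V=0$, $R\le R_0$, and $r=\bar y$ on $[0,c_1]$, then the controller is well defined, $w$ remains in $\Omega_0$, and*

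$$|r-y|\le Me^{-\lambda P_k\Delta}R\quad\text{on }I_k .$$

*Proof.* Multiply $f$ and $h$ by a cutoff function equal to one on $\Omega$, so that Assumption 2.1 holds. The proofs of Lemma 3.2 and Proposition 3.3 use (S) and (N$_\lambda$) only along the given trajectory and its restrictions. The proof of Lemma 3.1 is local. Hence the estimates in the proof of Theorem 4.1 hold for as long as the plans remain in $\Omega$.

All $\eta_k$ vanish, so we may take $M_1=0$. Then $M_3=4KGe^{-\sigma Q\Delta}$. Choose $Q\ge\bar Q$ with $LKM_3R_0\le\delta$. Choose $\bar P\ge3$ so large that the error bounds in Step 4 are at most $\delta$. By (19), the flow (10) stays within $\delta$ of $\bar w$, and hence in $\Omega_0$.

At any moment of stage $k$, join the plant's trajectory on $[0,t_k]$ to the current plan. The result is a trajectory, because $\eta_k=0$. Its final state is within $\delta$ of $\bar x(b_k)$ by (18). On $[0,t_{k+1}]$ its output is within $\delta$ of $r$, by Step 4. At each later time its output is, by (11), a convex combination of $r$ and the value at creation. The latter is within $\delta$ of $\bar y$ by (19).

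Hypothesis 3 therefore places the plan in $\Omega_0$. The plan moves continuously in $L^\infty$, and $\Omega_0$ has positive distance from the complement of $\Omega$. So the plan never leaves $\Omega_0$, and (15) holds. $\square$

## 5. Limits of Tracking Performance

We now show that any strategy that improves on $\gamma=1$ can be turned into a solution of the linearized problems in (S) and (N$_\lambda$).

**Proposition 5.1.** *Suppose that a gain $\gamma<1$ is attainable with preview $T\in(0,\infty]$. Then (S) and (N$_0$) hold. If $T<\infty$, then (N$_\lambda$) holds for every $\lambda>0$ with $\gamma<e^{-\lambda T}$.*

*Proof.* Take a trajectory on $[a,b]$ and extend it in both directions with zero input. After a translation in time it can serve as a nominal trajectory $\bar w$.

We use the following observation. If trajectories $w_\varepsilon$ satisfy $\|w_\varepsilon-\bar w\|=O(\varepsilon)$ on $[a,b]$, then $(w_\varepsilon-\bar w)/\varepsilon$ has a weak-$*$ convergent subsequence as $\varepsilon\downarrow0$. Along it the state components converge uniformly. By Taylor's formula the limit $\zeta$ is a variation, and $(y_\varepsilon-\bar y)/\varepsilon$ converges weak-$*$ to $Y\zeta$. Pointwise bounds pass to these limits.

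For (S), translate so that $a=0$. Take $r=\bar y$ and $x(0)=\bar x(0)+\varepsilon\eta$, and apply (3).

For the other assertions, fix $\gamma'\in(\gamma,1)$, with $\gamma'<e^{-\lambda T}$ in the case $\lambda>0$. Translate so that $Me^{-\sigma a}\le\gamma'-\gamma$ and $a\ge0$. Let $e$ be a bounded signal on $[a,b]$ that vanishes before some time $s$, and extend it by zero. Take $x(0)=\bar x(0)$ and $r=\bar y+\varepsilon e$.

For $\varepsilon=0$, Eq. (3) forces $w=\bar w$. By causality, $w_\varepsilon=\bar w$ before the time $s-T$. Passing to the limit in (3) and (4), we obtain a variation on $[a,b]$ with

$$\zeta=0\ \text{ before }s-T,\qquad\|\zeta\|\le M\|e\|,\qquad\|e-Y\zeta\|\le\gamma'\|e\|.\tag{20}$$

Apply (20) to the remainder $e-Y\zeta$, repeat, and sum. This proves (N$_0$) with the constant $M/(1-\gamma')$.

Now let $T<\infty$, $\lambda>0$ and $|e|\le\rho_c^{\lambda,0}$. Put $e_0:=e\mathbf 1_{[c,b]}$. Given $e_i$, which vanishes before $c-iT$, take the corresponding $\zeta_i$ from (20) and put

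$$e_{i+1}:=e_i-Y\zeta_i+e\,\mathbf 1_{[c-(i+1)T,\;c-iT)} .$$

Then $\|e_{i+1}\|\le\gamma'\|e_i\|+e^{-\lambda iT}$. Since $\gamma'<e^{-\lambda T}$, we have $\|e_i\|\le M'e^{-\lambda iT}$, where $M'$ depends only on $\gamma',\lambda,T$.

The series $\zeta:=\sum_i\zeta_i$ converges, and $Y\zeta=e$ by telescoping. Only the indices with $(i+1)T\ge c-t$ contribute to $\zeta(t)$. Summing the geometric series bounds $|\zeta|$ by a fixed multiple of $\rho_c^{\lambda,0}$. $\square$

The proof uses (3) and (4) only for arbitrarily small $X$ and $R$. Together with Theorem 4.1, it shows that local tracking with uniform constants, even by a noncausal strategy, implies global tracking in real time.

*Proof of Theorem 2.3.* Statement 1 implies statement 2 by Proposition 5.1. Statement 2 implies statement 3 by Lemma 3.2(i).

Assume statement 3 and let $\lambda<\lambda^*$. Increasing $\lambda$ if necessary, we may assume that $\lambda>0$ and that (N$_\lambda$) holds. For $T\ge2\Delta$, apply Theorem 4.1 with $v=0$ and

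$$P_k=\min\{k,P\}\ \ (k\ge1),\qquad P:=\lfloor T/\Delta\rfloor-1 .$$

Stage $k$ starts at $t_{k-1}$ and uses $r$ only up to $c_k\le t_{k-1}+T$, so the controller has preview $T$. For $t\in I_k$,

$$e^{-\lambda P_k\Delta}\le e^{\lambda\Delta}e^{-\lambda t}+e^{2\lambda\Delta}e^{-\lambda T}.$$

Hence (14) and (15) give (3) and (4) with $\gamma=Me^{2\lambda\Delta}e^{-\lambda T}$. This proves the upper bound and statement 1.

Finally, suppose that some $\gamma<e^{-\lambda^*T}$ were attainable with a finite $T$. Proposition 5.1 would give (N$_\lambda$) for some $\lambda>\lambda^*$, a contradiction. $\square$

## 6. Examples

### 6.1 A pointwise test

Condition (S) holds whenever some uniformly bounded differential feedback exponentially stabilizes the linearizations, as in contraction-based designs [12]. Condition (N$_\lambda$) can be checked by a matrix inequality in which the unknown may be indefinite. The argument is the classical method of quadratic forms [18].

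**Proposition 6.1.** *Let $p=m$, let $D^{-1}$ be bounded, and put $F:=A-BD^{-1}C$. Let $S(x)$ be a bounded, symmetric, nonsingular $C^1$ matrix function, and let $\dot S$ be its derivative along $f$. If*

$$\dot S+SF+F^\top S-2\kappa S\succeq I\qquad\text{for }\kappa\in\{0,\lambda\}\text{ and all }(x,u),$$

*then (N$_\lambda$) holds.*

*Proof.* We must solve $\dot\xi=F\xi+BD^{-1}e$. If $b-a\le1$, solve it forward from zero. Otherwise require $\xi(a)$ to lie in the positive spectral subspace of $S(x(a))$, and $\xi(b)$ in the negative spectral subspace of $S(x(b))$. These are $n$ linear conditions, since the inertia of $S$ is constant.

Choose $\epsilon'>0$ with $4\epsilon'\|S\|\le1$. Fix $s\in[a,b]$, and put $\rho:=\rho_c^{\lambda,0}e^{\epsilon'|t-s|}$ and $\tilde\xi:=\xi/\rho$. Since $\dot\rho/\rho\in[-\epsilon',\lambda+\epsilon']$,

$$\frac d{dt}\,\tilde\xi^\top S\tilde\xi\ge\tfrac12|\tilde\xi|^2-2\|SBD^{-1}\|\,|\tilde\xi|\,|e|/\rho .$$

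The integral of the left side is nonpositive by the boundary conditions. Hence $\|\tilde\xi\|_{L^2}\lesssim\|e/\rho\|_{L^2}\lesssim1$. Taking $e=0$ shows uniqueness, and therefore existence, for the boundary-value problem. The differential equation for $\tilde\xi$ then gives $|\tilde\xi(s)|\lesssim1$. Thus $|\xi|\lesssim\rho_c^{\lambda,0}$, and the same bound holds for $\nu=D^{-1}(e-C\xi)$. $\square$

### 6.2 Inverted pendulum

In [1] the controlled output of the pendulum is its angle. We take instead the cart position $z$, for which the plant is not minimum phase. Use the cart acceleration as the input, and units in which gravity and the pendulum length equal one:

$$\ddot z=u,\qquad\ddot\theta=\sin\theta-u\cos\theta,\qquad y=z+2\dot z+u .$$

The nominal trajectory is the upright rest position $\bar w=0$. A position reference $z_r$ corresponds to $r=z_r+2\dot z_r+\ddot z_r$. If both the cart and $z_r$ start from rest at zero, then $\|z-z_r\|\le\|y-r\|$.

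Non-falling motions under bounded accelerations, and an associated dichotomy, were studied in [20]. Periodic exact tracking was studied by homotopy in [21]. The next result provides a real-time controller and shows that the preview exponent does not deteriorate with the amplitude.

**Proposition 6.2.** *For every $R_0>0$ and $\lambda\in(0,1)$, the hypotheses of Theorem 4.3 hold with a set $\Omega$ on which $|\theta|<\pi/2$. Conversely, no strategy with preview $T$ satisfies (3) and (4) about $\bar w=0$ with $\gamma<e^{-T}$, even if only small data are considered.*

In physical units the optimal exponent is $\sqrt{g/\ell}$, where $g$ is gravity and $\ell$ is the pendulum length.

*Proof.* Put $\delta=1$, $R_1=R_0+1$ and $\theta_0=\arctan4R_1>1$. Define

$$\Omega_0=\{|z|,|\dot z|\le R_1,\ \ |u|\le4R_1,\ \ |\theta|\le\theta_0,\ \ |\dot\theta|\le5+4R_1\}.$$

Let $\Omega$ be a larger open box on which $|\theta|<\theta_1<\pi/2$. Hypothesis 2 is clear. Constants below may depend on $R_0$.

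*The a priori bound.* Consider a trajectory as in hypothesis 3. The position $z$ is the convolution of $y$ with $te^{-t}$. Hence $|z|,|\dot z|\le R_1$ and $|u|\le4R_1$. Where $\theta>\theta_0$ we have $\ddot\theta=\cos\theta\,(\tan\theta-u)>0$, so $\theta$ has no interior maximum there. By symmetry and the endpoint conditions, $|\theta|\le\theta_0$. Each unit interval contains a point where $|\dot\theta|\le\pi$, and $|\ddot\theta|\le1+4R_1$. This gives the bound on $\dot\theta$.

*A decay estimate.* Let $\tilde z,\varphi,\nu$ be the variations of $z,\theta,u$. They satisfy

$$\ddot{\tilde z}=\nu,\qquad H\varphi:=-\ddot\varphi+W\varphi=\nu\cos\theta,\qquad W:=\cos\theta+u\sin\theta .$$

Direct calculation gives $H(\cos\theta)=1+\dot\theta^2\cos\theta\ge\cos\theta>0$. Therefore, for every $\varphi\in H_0^1(a,b)$,

$$\int(\dot\varphi^2+W\varphi^2)=\int\cos^2\theta\,\Big(\frac d{dt}\frac{\varphi}{\cos\theta}\Big)^2+\int\frac{H(\cos\theta)}{\cos\theta}\,\varphi^2\ \ge\ \int\varphi^2 .\tag{21}$$

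So the Dirichlet problem $H\varphi=\phi$, $\varphi(a)=\varphi(b)=0$, is uniquely solvable.

Let $|\phi|\le1$ be supported in $[s,s+1]$, and let $0<\lambda'<1$. Following Agmon [22], multiply the equation by $e^{2\lambda'|t-s|}\varphi$ and put $\Phi:=e^{\lambda'|t-s|}\varphi$. Then

$$\int\big(\dot\Phi^2+(W-\lambda'^2)\Phi^2\big)=\int e^{\lambda'|t-s|}\phi\,\Phi .$$

By (21), $\|\Phi\|_{L^2}\le e^{\lambda'}/(1-\lambda'^2)$. Since $W$ is bounded, the equation converts this into

$$|\varphi(t)|+|\dot\varphi(t)|\lesssim e^{-\lambda'|t-s|}.\tag{22}$$

*Condition (N$_\lambda$).* Given $|e|\le\rho_c^{\lambda,0}$, solve $\ddot{\tilde z}+2\dot{\tilde z}+\tilde z=e$ with zero initial data. The weight is nondecreasing, so $\tilde z$, $\dot{\tilde z}$ and $\nu$ are bounded by $4\rho_c^{\lambda,0}$. Solve the Dirichlet problem for $\varphi$. Summing (22) over unit intervals with $\lambda'\in(\lambda,1)$ gives $|\varphi|+|\dot\varphi|\lesssim\rho_c^{\lambda,0}$.

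*Condition (S).* On intervals shorter than any fixed constant take $\nu=0$. On longer ones, first steer $(\tilde z,\dot{\tilde z})$ to zero in unit time. It remains to treat initial data with $\tilde z=\dot{\tilde z}=0$ on a long interval $[0,b]$.

Let $\varphi_1$ solve $H\varphi_1=0$ with $\varphi_1(0)=1$ and $\varphi_1(b)=0$. Subtracting a fixed cutoff function and using (22) gives $|\varphi_1|+|\dot\varphi_1|\lesssim e^{-t/2}$. We can therefore choose $\tau>\tau_0>0$, uniformly over trajectories, so that $\varphi_1\ge\frac12$ on $[0,\tau_0]$ and $|\varphi_1|\le\frac1{12}\cos\theta_1$ beyond $\tau$. Put

$$\nu_2:=\mathbf 1_{[0,\tau_0]}-2\cdot\mathbf 1_{[\tau,\tau+\tau_0]}+\mathbf 1_{[2\tau,2\tau+\tau_0]} .$$

Its moments of orders zero and one vanish, so the resulting $\tilde z$ vanishes after $2\tau+\tau_0$. The corresponding Dirichlet solution $\varphi_2$ obeys $|\varphi_2|+|\dot\varphi_2|\lesssim e^{-t/2}$. Integration by parts gives

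$$\dot\varphi_2(0)=\int_0^b\varphi_1\nu_2\cos\theta\,dt\ge\tfrac14\tau_0\cos\theta_1 .$$

The initial values $(1,\dot\varphi_1(0))$ and $(0,\dot\varphi_2(0))$ thus span the plane with uniformly bounded coefficients. This proves (S).

*The converse.* Along the zero trajectory, the quantity $\Lambda:=\varphi+\dot\varphi+\frac14\tilde z+\frac34\dot{\tilde z}$ satisfies $\dot\Lambda=\Lambda-\frac14Y\zeta$. Take $e=\mathbf 1_{[c,b]}$ with $b-c$ large. Every variation with output $e$ and a fixed bound has $\Lambda(c)\ge\frac18$, and $\Lambda(t)=e^{t-c}\Lambda(c)$ for $t<c$. So (N$_\lambda$) fails along this trajectory for every $\lambda>1$. The proof of Proposition 5.1, applied to the zero trajectory alone, then excludes $\gamma<e^{-T}$. $\square$

## 7. Conclusions

For plants with bounded Jacobians, tracking with preview is possible exactly when the linearizations are uniformly stabilizable and nonresonant. Whenever it is possible, a Newton-Raphson flow with trajectory prediction and speedup achieves it globally, and no controller has a better error exponent.

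The results assume a known model and a measured state. Strictly proper plants are covered through their relative degrees. The controller's state is a function on a finite window, so it is more expensive than (2). Quantifying the effect of discretization, and treating input constraints and plants without a relative degree, are left open.

## 8. Appendix

*Proof of Lemma 3.1.* Fix a point $(x_0,u_0)$, and let $D_0$ be the value of $D$ there. Consider the trajectory from $x_0$ with the constant input $u_0$ on $[0,\tau]$. For a unit vector $q$, let $e=q$ on the first half of the interval and $e=-q$ on the second half. By (N$_0$) there is a variation with $Y\zeta=e$ and $\|\zeta\|\le K_0$, so that $|\dot\xi|\le LK_0$. For almost all $t'$ and $t''$ in the respective halves,

$$2=\langle q,Y\zeta(t')-Y\zeta(t'')\rangle=\langle D_0^\top q,\nu(t')-\nu(t'')\rangle+o(1)\qquad(\tau\to0).$$

Hence $|D_0^\top q|\ge1/K_0$. $\square$

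*Proof of Lemma 3.2.* We may use the same $K_0$ in (S) and (N$_\lambda$). The proof has three steps.

*Step 1: forcing in the state equation.* Let $\rho$ be a positive Lipschitz weight with $-\sigma_0/2\le\dot\rho/\rho\le\lambda+\sigma_0$, and let $|d|\le\rho$. We claim that $\dot\xi=A\xi+B\nu+d$ has a solution with $|\zeta|\le K_1\rho$, where $K_1$ does not depend on $\rho$.

Split $d$ into pieces supported on the intervals $[a+j,a+j+1)$. For each piece, start from zero, solve with $\nu=0$ to the end of its interval, and continue by (S). The sum of these solutions satisfies

$$|\zeta(t)|\lesssim\sum_{j\ge0:\ a+j\le t}e^{-\sigma_0(t-a-j)}\rho(a+j)\lesssim\rho(t),$$

because $\rho(s)\le e^{\sigma_0(t-s)/2}\rho(t)$ for $s\le t$.

*Step 2: perturbation of the weight.* Choose $\epsilon\in(0,\sigma_0/2]$ with $\epsilon LK_0K_1\le\frac12$. Let $\chi$ be positive and Lipschitz with $|\dot\chi|\le\epsilon\chi$, and put $\rho:=\chi\rho_c^{\lambda,0}$. Given $|e|\le\rho$, apply (N$_\lambda$) to $e/\chi$, and call the result $\zeta^1$.

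The signal $\chi\zeta^1$ is bounded by $K_0\rho$ and has output $e$. It solves the state equation with the extra term $\dot\chi\xi^1$, which is bounded by $\epsilon K_0\rho$. Cancel that term by Step 1. We obtain a variation of size $\lesssim\rho$ whose output differs from $e$ by at most $\epsilon LK_0K_1\rho\le\rho/2$. Repeating with the remainder and summing gives a variation with output exactly $e$ and $|\zeta|\le K_2\rho$.

The choice $\chi=e^{-\epsilon\max\{c-t,0\}}$ proves (i). The choice $\chi=e^{-\epsilon|t-c|}$ gives $\rho=\hat\rho_c$. Combined with Step 1, it solves the equations in (ii) except for the initial condition, with $|\zeta|\lesssim\hat\rho_c$.

*Step 3: the initial condition.* Given $\eta'\in\mathbb R^n$, take the variation provided by (S). On $[a+\Delta_0,b]$ its output is at most

$$LK_0e^{-\sigma_0\Delta_0/2}e^{-\epsilon(t-a)}|\eta'| .$$

Cancel this part of the output by Step 2 with $c=a$. Choose $\Delta_0$ so that $K_2LK_0e^{-\sigma_0\Delta_0/2}\le\frac12$. The cancellation then changes the initial value by at most $|\eta'|/2$. Repeating with the remainder and summing gives a variation with

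$$\xi(a)=\eta',\qquad Y\zeta=0\ \text{ on }[a+\Delta_0,b],\qquad|\zeta(t)|\lesssim e^{-\epsilon(t-a)}|\eta'| .$$

Add it to the solution from Step 2, with $\eta'$ equal to the required correction of the initial value. Since $|\eta'|\lesssim\hat\rho_c(a)$ and $e^{-\epsilon(t-a)}\hat\rho_c(a)\le\hat\rho_c(t)$, assertion (ii) follows. $\square$

## References

[1] Y. Wardi, C. Seatzu, J. Cortés, M. Egerstedt, S. Shivam and I. Buckley, "Tracking control by the Newton-Raphson method with output prediction and controller speedup," arXiv:1910.00693; *Int. J. Robust Nonlinear Control* 34, 2024.

[2] K. Niu, Y. Wardi and C. T. Abdallah, "Stability analysis of the Newton-Raphson controller for a class of differentially flat systems," arXiv:2508.12694, 2025.

[3] A. Ali Sabry and G. Notomista, "α-stability of differentially flat systems with application to Newton-Raphson tracking control for vehicle dynamics," arXiv:2605.29231, 2026.

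[4] J. W. Grizzle, M. D. Di Benedetto and F. Lamnabhi-Lagarrigue, "Necessary conditions for asymptotic tracking in nonlinear systems," *IEEE Trans. Automat. Control* 39, 1994.

[5] Q. Zou and S. Devasia, "Preview-based stable-inversion for output tracking of linear systems," *J. Dyn. Syst. Meas. Control* 121, 1999.

[6] R. H. Middleton, J. Chen and J. S. Freudenberg, "Tracking sensitivity and achievable $H_\infty$ performance in preview control," *Automatica* 40, 2004.

[7] S. Devasia, D. Chen and B. Paden, "Nonlinear inversion-based output tracking," *IEEE Trans. Automat. Control* 41, 1996.

[8] Q. Zou and S. Devasia, "Precision preview-based stable-inversion for nonlinear nonminimum-phase systems: the VTOL example," *Automatica* 43, 2007.

[9] A. Pavlov and K. Y. Pettersen, "A new perspective on stable inversion of non-minimum phase nonlinear systems," *Modeling, Identification and Control* 29, 2008.

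[10] A. Isidori and C. I. Byrnes, "Output regulation of nonlinear systems," *IEEE Trans. Automat. Control* 35, 1990.

[11] J. Köhler, M. A. Müller and F. Allgöwer, "Constrained nonlinear output regulation using model predictive control," arXiv:2005.12413; *IEEE Trans. Automat. Control* 67, 2022.

[12] I. R. Manchester and J.-J. E. Slotine, "Control contraction metrics: convex and intrinsic criteria for nonlinear feedback design," *IEEE Trans. Automat. Control* 62, 2017.

[13] J. Hauser, "A projection operator approach to the optimization of trajectory functionals," *IFAC World Congress*, 2002.

[14] T. Ohtsuka, "A continuation/GMRES method for fast computation of nonlinear receding horizon control," *Automatica* 40, 2004.

[15] M. Diehl, H. G. Bock and J. P. Schlöder, "A real-time iteration scheme for nonlinear optimization in optimal feedback control," *SIAM J. Control Optim.* 43, 2005.

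[16] H. J. Sussmann, "A continuation method for nonholonomic path-finding problems," *IEEE Conf. Decision and Control*, 1993.

[17] T. Westenbroek, M. Simchowitz, M. I. Jordan and S. S. Sastry, "On the stability of nonlinear receding horizon control: a geometric perspective," arXiv:2103.15010, 2021.

[18] W. A. Coppel, *Dichotomies in Stability Theory*, Springer, 1978.

[19] L. Grüne, M. Schaller and A. Schiela, "Exponential sensitivity and turnpike analysis for linear quadratic optimal control of general evolution equations," *J. Differential Equations* 268, 2020.

[20] J. Hauser, A. Saccon and R. Frezza, "On the driven inverted pendulum," *IEEE Conf. Decision and Control*, 2005.

[21] L. Consolini and M. Tosques, "On the exact tracking of the spherical inverted pendulum via an homotopy method," *Systems & Control Letters* 58, 2009.

[22] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.
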